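\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{coroll}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\d{\partial}

\title{\large\bfseries AN ENERGY ESTIMATE FOR HYPERBOLIC OPERATORS\\ WITH MICROLOCALLY ZYGMUND COEFFICIENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
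\maketitle

\subsubsection*{Abstract}
{\small Colombini, Del Santo, Fanelli and M\'etivier proved an energy estimate without loss of derivatives in $H^{1/2}\times H^{-1/2}$ for wave operators whose coefficients are Zygmund continuous in time and space. We show that the Zygmund condition is needed only microlocally, at timelike and null covectors. At spacelike covectors, H\"older continuity of exponent $1/2$ is enough. These two orders of regularity are optimal at every single covector. We also determine how much regularity in time compensates for less regularity in space. If the coefficients are moreover log-Lipschitz, the Cauchy problem is well-posed with no loss. For the modulus $r\log^\gamma(1/r)$ with $\gamma>1$, the estimate still holds but uniqueness can fail.}

\subsubsection*{Keywords}
{\small Strictly hyperbolic operators, H\"older coefficients, microlocal Zygmund regularity, energy estimates, Hankel forms.}

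\subsubsection*{MSC 2020}
{\small 35L15, 35B45, 35A18, 35A02.}

\section{Introduction}

Let $a=(a_{ij}(t,x))$ be a bounded, real symmetric and uniformly positive matrix. On $[0,T]\times\R^N$, $N\geq1$, it defines the strictly hyperbolic operator
\begin{equation}\label{eq:L0}
L_0u:=\d_t^2u-\sum_{i,j=1}^N\d_i\bigl(a_{ij}(t,x)\,\d_ju\bigr).
\end{equation}
We ask how rough $a$ can be if $L_0$ is to satisfy an energy estimate \emph{with no loss of derivatives}.

For coefficients which are Lipschitz in time, the classical energy gives such an estimate in $H^1\times L^2$ (see \cite{HS,LM}). For log-Lipschitz coefficients one has an estimate with a finite loss. This goes back to Colombini, De Giorgi and Spagnolo \cite{CDGS} when $a=a(t)$, and to Colombini and Lerner \cite{CL} when $a=a(t,x)$; see also \cite{CM}. Cicognani and Colombini \cite{CC} showed that moduli of continuity between these two do produce a loss. For H\"older coefficients the loss can be infinite \cite{CDGS}.

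Conditions on second differences allow one to go a little below Lipschitz regularity. Tarama \cite{Tar} proved that no loss occurs if $a=a(t)$ satisfies an integral Zygmund condition. Colombini, Del Santo, Fanelli and M\'etivier \cite{CDFM} considered coefficients depending on all the variables, under the assumption
\begin{equation}\label{eq:Z}
|a(t+s,x+y)+a(t-s,x-y)-2a(t,x)|\leq K(|s|+|y|),
\end{equation}
and obtained an estimate with no loss in $H^{1/2}\times H^{-1/2}$. Theirs is the earlier result closest to ours. Later, Colombini, Del Santo and Fanelli \cite{CDF} reached the spaces $H^s\times H^{s-1}$, $0<s\leq1$, for coefficients which are Zygmund in $t$ and Lipschitz in $x$. Coefficients oscillating near one instant are treated in \cite{CDF2,CR}, and \cite{GG} surveys the case $a=a(t)$.

Condition \eqref{eq:Z} still asks for one derivative, in the Besov sense, in every direction of the frequency space. Here we prove that the estimate of \cite{CDFM} requires
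\begin{itemize}
\item one derivative at the \emph{causal} covectors, those for which $\tau^2\geq a\,\xi\cdot\xi$;
\item only half a derivative at the remaining, \emph{spacelike}, covectors.
\end{itemize}
In particular $a$ may be no better than $\mc C^{1/2}$ in time. Neither requirement can be lowered, even for a coefficient whose wave front set is a single line over a single point. The isotropic statement is one end of a sharp family: given the condition at causal covectors, H\"older exponents $\sigma\leq1/2$ in space and $\alpha$ in time suffice if and only if $\alpha+\sigma\geq1$.

In place of Tarama's energy and the symbolic calculus of \cite{CDFM}, we use the quantity
\[
E(t)=\Im\int_{\R^N}\d_tv\;\overline v\,dx,\qquad v=\Pi u,
\]
where $\Pi$ is the projection on positive \emph{time} frequencies. Its variation is a Hankel form, built on the commutator $[\Pi,a]$, which couples only frequencies with opposite signs of $\tau$. Solutions concentrate near the light cone, and the difference between a forward and a backward null covector is causal. Hence, to first order, $E$ sees only the causal frequencies of $a$. The other frequencies act at second order, and this is the origin of the exponent $1/2$.

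Several ingredients come from other subjects. The Hilbert transform in time was used as a multiplier for parabolic equations by Kaplan \cite{Kap}; see also \cite{AE,DZ}. Hankel forms on Bergman spaces, which are the model for Lemma \ref{l:hankel}, go back to Coifman, Rochberg and Weiss \cite{CRW}. For smooth periodic media, it is well known in physics that slow modulations convert frequencies while fast ones amplify waves \cite{CO}, and that the number of photons changes only through transitions to negative frequencies \cite{PGH}.

\medbreak
The paper is organized as follows. Section \ref{s:results} contains the statements. In Section \ref{s:tools} we prove a product estimate and the bound for the Hankel form. The energy estimate is proved in Section \ref{s:proof} and applied to the Cauchy problem in Section \ref{s:wp}. The counterexamples are built in Section \ref{s:opt}.

\section{Basic definitions and main results}\label{s:results}

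We write $z=(t,x)$, $\zeta=(\tau,\xi)$ and $D=(D_t,D_x)=-i\nabla_z$. The real symmetric matrix $a$ is defined on $\R^{1+N}$, is continuous in $t$ and measurable in $x$, and satisfies
\begin{equation}\label{h:ell}
\lambda_0|\xi|^2\leq a(z)\xi\cdot\xi\leq\lambda_1|\xi|^2,\qquad\lambda_0>0.
\end{equation}

\begin{defin}\label{d:cz}
We say that $a$ is \emph{causally Zygmund} if there are $\kappa>1$, $K>0$ and an integer $d$ such that
\[
\bigl|\bigl(p(rD)a\bigr)(z)\bigr|\leq K\,r\,\|p\|_{\mc C^d}
\]
for all $z\in\R^{1+N}$, all $0<r\leq1$ and all $p\in\mc C_0^\infty(\R^{1+N})$ supported in
\[
\bigl\{(\tau,\xi):\ 1/2\leq|\tau|\leq2,\ \ a(z)\xi\cdot\xi\leq\kappa^2\tau^2\bigr\}.
\]
\end{defin}

This is a uniform version of microlocal Zygmund regularity at causal covectors. By compactness, a continuous $a$ which is constant outside a bounded set is causally Zygmund as soon as it is microlocally in $\mc C^1_*=B^1_{\infty,\infty}$ at every causal covector.

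In addition we assume that, for some $\sigma\in[0,1/2]$ and all $t,s,x,y$,
\begin{equation}\label{h:holder}
\begin{aligned}
|a(t,x+y)-a(t,x)|&\leq K|y|^\sigma,\\
|a(t+s,x)+a(t-s,x)-2a(t,x)|&\leq K|s|^{1-\sigma}.
\end{aligned}
\end{equation}
The main case is $\sigma=1/2$, where \eqref{h:holder} just says that $a\in\mc C^{1/2}(\R^{1+N})$. The lower order terms are those of \cite{CDFM}: for some $\theta\in\,]1/2,1[$,
\begin{equation}\label{h:lower}
L=L_0+b_0\d_t+\sum_{j=1}^Nb_j\d_j+c,\qquad b_j\in L^\infty([0,T];\mc C^\theta),\quad c\in L^\infty([0,T]\times\R^N).
\end{equation}

Set $\mc H^s=H^s\times H^{s-1}$, $\vec u=(u,\d_tu)$ and
\[
\mc N_u(t)=\|u(t)\|_{H^{1/2}}+\|\d_tu(t)\|_{H^{-1/2}}.
\]
We say that $u$ has \emph{finite energy} if $\vec u$ is continuous with values in $\mc H^1$.

\begin{thm}\label{t:main}
Let $a$ be causally Zygmund, and assume \eqref{h:ell}, \eqref{h:holder} and \eqref{h:lower}. Then
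\begin{equation}\label{est:main}
\mc N_u(t)\leq C_0\,e^{C_1t}\Bigl(\mc N_u(0)+\int_0^te^{-C_1s}\|Lu(s)\|_{H^{-1/2}}\,ds\Bigr),\qquad0\leq t\leq T,
\end{equation}
for every $u$ of finite energy on $[0,T]$ such that $Lu\in L^1([0,T];H^{-1/2})$. The constants $C_0,C_1$ depend only on $N$ and on the exponents and bounds in the hypotheses.
\end{thm}

\begin{rem}\label{r:ex}
Here are three classes of causally Zygmund coefficients.

(a) Coefficients which are Zygmund in $t$, uniformly in $x$. Indeed $p(rD)=p(rD)\phi(rD_t)$ for a suitable even cut-off $\phi$ vanishing near $0$, and \eqref{eq:dyad} below applies with $\sigma=0$. Since Zygmund functions extend from a strip to the whole space, Theorem \ref{t:main} contains the main theorem of \cite{CDFM}.

(b) Sums of a Zygmund matrix and of finitely many profiles $g_m(x-v_mt)$, where $g_m\in\mc C^{1/2}$ and $|v_m|^2<\lambda_0$. For $\kappa$ close to $1$, the operator $p(rD)$ annihilates the profiles.

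(c) Coefficients $a\in\mc C^{1/2}$ carried by a subsonic incompressible flow, that is $\d_ta+\sum\d_j(v_ja)=0$ with $v\in\mc C^{1/2}(\R^{1+N})$, $\dv v=0$ and $\sup|v|^2<\lambda_0$. For fixed $z$ and $p_j=\xi_jp/(\tau+v(z)\cdot\xi)$, the equation gives
\[
p(rD)a=-\sum_jp_j(rD)\bigl[(v_j-v_j(z))(a-a(z))\bigr].
\]
The bracket is $O(|\cdot-z|)$, so the right-hand side is $O(r)$ at $z$.
\end{rem}

Suppose now that $a\in L^\infty(\R;\mc C^\theta)$, so that multiplication by $a$ is bounded on $H^{\pm1/2}$. Then \eqref{est:main} applies to every $u\in\mc C^2([0,T];H^\infty)$. We call $u$ a \emph{weak solution} of
\[
Lu=f,\qquad\vec u(0)=(u_0,u_1)\leqno{(C\!P)}
\]
if $\vec u$ is weakly continuous from $[0,T]$ to $\mc H^{1/2}$, takes the given initial value, and the equation holds in the sense of distributions.

\begin{coroll}\label{c:wp}
Under the hypotheses of Theorem \ref{t:main}, let $a\in L^\infty(\R;\mc C^\theta)$, $(u_0,u_1)\in\mc H^{1/2}$ and $f\in L^1([0,T];H^{-1/2})$.
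\begin{itemize}
\item[(i)] Problem $(C\!P)$ has a weak solution which satisfies \eqref{est:main}.
\item[(ii)] If $a$ is also log-Lipschitz in $t$, uniformly in $x$, then the weak solution is unique and $\vec u\in\mc C([0,T];\mc H^{1/2})$.
\end{itemize}
\end{coroll}

The next result shows that these statements are sharp.

\begin{thm}\label{t:opt}
In each of the following cases there is a scalar coefficient $a$, with $|a-1|\leq1/4$ and $a(0)=1$, which has the stated properties for every $T>0$.
\begin{itemize}
\item[(i)] Let $\zeta_0=(\tau_0,\xi_0)\neq0$. Put $\alpha=1$ if $|\xi_0|\leq|\tau_0|$, and $\alpha=1/2$ otherwise. Let $\omega$ be a concave modulus of continuity with $\omega(r)/r^\alpha\to\infty$ as $r\to0$. Then $a$ has modulus $\omega$, the function $a-1$ has compact support, its $\mc C^\infty$ wave front set lies in $\{0\}\times\R\zeta_0$, and \eqref{est:main} fails for $L_0$.
\item[(ii)] Let $0\leq\sigma<1/2$ and $0<\alpha<1-\sigma$. Then $a$ is causally Zygmund, uniformly $\mc C^\sigma$ in $x$ and uniformly $\mc C^\alpha$ in $t$, and \eqref{est:main} fails for $L_0$.
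\item[(iii)] Let $\gamma>1$. Then $a$ is causally Zygmund and has modulus $Cr\log^\gamma(2+1/r)$, and $L_0u=0$ has a nonzero weak solution with zero data.
\end{itemize}
\end{thm}

\section{Tools}\label{s:tools}

We denote by $(\cdot,\cdot)$ the scalar product of $L^2(\R^N)$ and the dualities extending it. The scalar product and norm of $L^2(\R^{1+N})$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The norm of $L^p(\R;L^2(\R^N))$ is $\|\cdot\|_p$, while $\|\cdot\|_{L^\infty}$ is the supremum in all the variables.

\subsection{Littlewood-Paley decomposition in time}

We refer to \cite{BCD} for background. Fix an even $\chi\in\mc C_0^\infty(]-2,2[)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$, and let $\vphi(\tau)=\chi(\tau)-\chi(2\tau)$. Put
\[
S_j=\chi(2^{-j}D_t)\quad(j\in\Z),\qquad\Delta_0=S_0,\qquad\Delta_j=\vphi(2^{-j}D_t)\quad(j\geq1).
\]
In this section and the next one we write $F_j=\Delta_jF$. The analogous blocks in all the variables, with $|D|$ in place of $D_t$, are denoted by $\Omega_l$, $l\geq0$. We also set
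\[
\wt\vphi_0(\tau)=\chi(\tau/4),\qquad\wt\vphi_j(\tau)=\chi(2^{-j-2}\tau)-\chi(2^{3-j}\tau)\quad(j\geq1),
\]
so that $\wt\vphi_j=1$ on the spectrum of any product $(S_{j-3}h)F_j$.

Under \eqref{h:holder}, the matrix $a$ is uniformly $\mc C^{1/2}$ in $t$, and
\begin{equation}\label{eq:dyad}
\|\phi(rD_t)a\|_{L^\infty}\leq C_\phi K\,r^{1-\sigma}
\end{equation}
for every even $\phi\in\mc C_0^\infty(\R)$ with $\phi(0)=0$. If $\check m$ is the convolution kernel of $m(D)$, then
\begin{equation}\label{eq:comm}
[m(rD),g]F(z)=\int\check m(z')\bigl(g(z-rz')-g(z)\bigr)F(z-rz')\,dz'.
\end{equation}
For $m\in\mc C_0^\infty$ and $g$ H\"older continuous of exponent $\alpha\in[0,1]$, this commutator is therefore $O(r^\alpha)$ on $L^2$ and on $L^\infty$. The same holds in the variable $t$ alone. Young's inequality for series gives
\begin{equation}\label{eq:hardy}
\sum_{k\geq0}2^{-2\alpha k}\|S_{k+3}F\|^2\leq C_\alpha\sum_{j\geq0}2^{-2\alpha j}\|F_j\|^2,\qquad\alpha>0.
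\end{equation}
Finally, $\Pi=\one_{]0,\infty[}(D_t)$ is bounded for $\|\cdot\|_p$, $1<p<\infty$, by the theorem of M.~Riesz for functions with values in a Hilbert space.

\subsection{Operators with Lipschitz coefficients}\label{ss:lip}

Let $a$ satisfy \eqref{h:ell} and be Lipschitz in $t$, uniformly in $x$. The following facts are classical \cite{HS,LM}. For bounded lower order coefficients, data in $\mc H^1$ and a source in $L^1_tL^2_x$, the Cauchy problem has a unique solution of finite energy. The speed of propagation is at most $\sqrt{\lambda_1}$. The propagator of $L_0$ has norm at most $C\exp\bigl(C(1+\|\d_ta\|_{L^\infty})|t-s|\bigr)$ on $\mc H^1$.

If $u$ and $\phi$ have finite energy, $L_0\phi=0$ and $L_0u\in L^1_tH^{-1}$, then
\[
\frac d{dt}\bigl((\d_tu,\phi)-(u,\d_t\phi)\bigr)=(L_0u,\phi).
\]
The form on the left puts $\mc H^\alpha$ and $\mc H^{1-\alpha}$ in duality. Thus, for $0\leq\alpha\leq1$, a bound $Ce^{C_1|t-s|}$ for the propagator on $\mc H^{1-\alpha}$ implies
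\begin{equation}\label{eq:duh}
\|\vec u(t)\|_{\mc H^\alpha}\leq C'e^{C_1(t-s)}\|\vec u(s)\|_{\mc H^\alpha}+C'\int_s^te^{C_1(t-t')}\|L_0u(t')\|_{H^{\alpha-1}}\,dt',\qquad s\leq t.
\end{equation}

\subsection{Products and Hankel forms}

Here the light cone is normalized to $|\xi|=|\tau|$. Fix $\sigma\in[0,1/2]$ and $\eta\in\,]0,1[$; constants may depend on them. We denote by $n_0$ a large integer depending only on $\eta$.

Take smooth $\beta_1,\beta_2:[0,\infty[\,\to[0,1]$ such that $\beta_1=1$ on $[0,1+\eta]$ and $\beta_1=0$ beyond $1+2\eta$, while $\beta_2=1$ on $[0,1+4\eta]$ and $\beta_2=0$ beyond $1+5\eta$. Set
\[
q(\zeta)=\beta_1\bigl(|\xi|/\sqrt{1+\tau^2}\bigr),\qquad p_*(\zeta)=\vphi(\tau)\beta_2(|\xi|/|\tau|),\qquad h_k'=p_*(2^{-k}D)h\quad(k\geq1).
\]
Observe that
\begin{equation}\label{eq:miss}
\text{the spectrum of }h_k-h_k'\text{ does not meet }\{|\xi|\leq(1+3\eta)|\tau|\}.
\end{equation}

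\begin{defin}
A real symmetric matrix $h(t,x)$ is an \emph{$\veps$-perturbation} if
\begin{itemize}
\item[(P1)] $|h|\leq\veps$ and $|h(t,x)-h(t',x)|\leq\veps|t-t'|^{1/2}$; when $\sigma=1/2$ we require also that $|h(t,x)-h(t,x')|\leq\veps|x-x'|^{1/2}$;
\item[(P2)] $\|h_k\|_{L^\infty}\leq\veps2^{-(1-\sigma)k}$ and $\|h_k'\|_{L^\infty}\leq\veps2^{-k}$ for all $k\geq1$.
\end{itemize}
\end{defin}

We split a vector field $F\in L^2(\R^{1+N})$ into its nearly causal part $F^\sharp=q(D)F$ and its spacelike part $F^\flat=F-F^\sharp$. We measure it by the three quantities
\begin{equation}\label{eq:XYZ}
X^2=\sum_j2^{-j}\|F_j\|^2,\qquad Y^2=\sum_j2^{(2\sigma-1)j}\|F_j^\flat\|^2,\qquad Z=\sup_j2^{-j/2}\|F_j\|_\infty.
\end{equation}
They are all finite, the last one by Bernstein's inequality. The first lemma bounds the remainders of a paraproduct in time.

\begin{lemma}\label{l:prod}
Let $h$ be an $\veps$-perturbation, and define
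\[
\rho=\sum_{j\geq0}(h-S_{j-3}h)F_j,\qquad R^j=\Delta_j(hF)-(S_{j-3}h)F_j.
\]
Then $\|\rho\|^2+\sum_j\|R^j\|^2\leq C\veps^2(X+Y)^2$.
\end{lemma}

\begin{proof}
We have $\|h-S_{j-3}h\|_{L^\infty}\leq C\veps2^{-(1-\sigma)j}$. If $\sigma<1/2$, the triangle inequality gives $\|\rho\|\leq C\veps X$.

Let $\sigma=1/2$. The same argument bounds the contribution of $F^\flat$ by $C\veps Y$. For $\rho^j=(h-S_{j-3}h)F_j^\sharp$ we claim that
\begin{equation}\label{eq:orth}
\|\Omega_l\rho^j\|\leq C\veps\,2^{-|j-l|/2}\,2^{-j/2}\|F_j\|.
\end{equation}
This is clear if $|j-l|\leq n_0$. The spectrum of $F_j^\sharp$ lies in $|\zeta|\leq C2^j$. Hence, if $l>j+n_0$, only the frequencies $|\zeta|\sim2^l$ of $h$ contribute, and this part of $h$ is $O(\veps2^{-l/2})$ by (P1).

If $l<j-n_0$, the frequencies of $h$ which contribute are within $2^{j-n_0}$ of the set
\[
\bigl\{|\tau|\geq2^{j-1},\ |\xi|\leq(1+2\eta)\sqrt{1+\tau^2}\bigr\},
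\]
so they satisfy $|\xi|\leq(1+3\eta)|\tau|$. By \eqref{eq:miss} we may replace $h-S_{j-3}h$ by $\sum_{k\geq j-2}h_k'$, which is $O(\veps2^{-j})$. This proves \eqref{eq:orth}, and Young's inequality for series gives $\|\sum\rho^j\|\leq C\veps X$.

Finally, for every $\sigma$,
\[
R^j=\Delta_j\rho+\sum_{|l-j|\leq3}\Bigl([\Delta_j,S_{l-3}h]F_l+(S_{l-3}h-S_{j-3}h)\Delta_jF_l\Bigr).
\]
By (P1) and \eqref{eq:comm}, the term of index $l$ has norm at most $C\veps2^{-l/2}\|F_l\|$. The bound for $R^j$ follows.
\end{proof}

The next estimate is the core of the proof.

\begin{lemma}\label{l:hankel}
For every $\veps$-perturbation $h$ and every bounded interval $I$,
\[
\Bigl|\int_I\bigl([\Pi,h]F,\Pi F\bigr)\,dt\Bigr|\leq C\veps\,(X+Y+Z)^2.
\]
\end{lemma}

\begin{proof}
Normalize $X+Y+Z=1$. By interpolation, $\|F_j\|_8\leq2^{j/2}$. The series $h=\sum h_k$ converges uniformly, and
\begin{equation}\label{eq:sign}
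[\Pi,h_k]=\Pi h_k(1-\Pi)-(1-\Pi)h_k\Pi.
\end{equation}
Thus the input and output time frequencies of $[\Pi,h_k]$ have opposite signs and differ by at most $2^{k+1}$. Consequently $G^k:=[\Pi,h_k]F$ equals $[\Pi,h_k]S_{k+3}F$ and has spectrum in $|\tau|\leq2^{k+1}$. Moreover $\|G^k\|_8\leq C\veps$.

\emph{Step 1: smoothing the ends of $I$.} For all $m\in\Z$ we have $\|(1-S_m)\one_I\|_{L^{4/3}}\leq C2^{-3m/4}$. If $l\geq k+4$, the function $t\mapsto(G^k,\Pi F_l)$ has spectrum in $|\tau|>2^{l-2}$. When integrating it we may therefore replace $\one_I$ by $(1-S_{l-3})\one_I$, and H\"older's inequality gives
\[
\Bigl|\int_I(G^k,\Pi F_l)\,dt\Bigr|\leq C\veps\,2^{-3l/4}\,2^{l/2}.
\]
Likewise, with $\phi^k=S_{k-n_0}\one_I$,
\[
\Bigl|\int(\one_I-\phi^k)\,(G^k,\Pi S_{k+3}F)\,dt\Bigr|\leq C\veps2^{-k/4}.
\]
The sum of all these terms is $O(\veps)$. It remains to estimate $\sum_kB_k(F,F)$, where
\[
B_k(f,g)=\bigl\langle[\Pi,h_k]S_{k+3}f,\ \phi^k\,\Pi S_{k+3}g\bigr\rangle.
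\]

\emph{Step 2: the gain on the cone.} Since $|\phi^k|\leq C$, we always have
\begin{equation}\label{eq:B1}
|B_k(f,g)|\leq C\veps\,2^{-(1-\sigma)k}\|S_{k+3}f\|\,\|S_{k+3}g\|.
\end{equation}
Suppose that $k\geq1$ and that the spectra of $f$ and $g$ lie in
\[
\Gamma_k=\{|\xi|\leq(1+2\eta)|\tau|+\eta2^{k-3}\}.
\]
Multiplication by $\phi^k$ moves time frequencies by at most $2^{k+1-n_0}$. So both $S_{k+3}f$ and $\phi^k\Pi S_{k+3}g$ have spectrum in $\Gamma_{k+1}$. By \eqref{eq:sign}, a frequency $\zeta$ of $h_k$ contributes only if $\zeta=\zeta'-\zeta''$ with $\zeta',\zeta''\in\Gamma_{k+1}$ and $\tau'\tau''\leq0$. Then $|\tau'|+|\tau''|=|\tau|\geq2^{k-1}$, whence
\[
|\xi|\leq(1+2\eta)|\tau|+\eta2^{k-1}\leq(1+3\eta)|\tau|.
\]
By \eqref{eq:miss} we may replace $h_k$ by $h_k'$, and we get
\begin{equation}\label{eq:B2}
|B_k(f,g)|\leq C\veps\,2^{-k}\|S_{k+3}f\|\,\|S_{k+3}g\|.
\end{equation}

\emph{Step 3: summation.} For $k\geq n_0$ the spectrum of $F^\sharp$ lies in $\Gamma_k$. For $k<n_0$, \eqref{eq:B2} follows from \eqref{eq:B1}. Hence $\sum|B_k(F^\sharp,F^\sharp)|\leq C\veps X^2$, by \eqref{eq:hardy}.

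If $\sigma<1/2$, then \eqref{eq:B1} and \eqref{eq:hardy} bound the terms containing $F^\flat$ by
\[
C\veps\sum_k2^{-k/2}\|S_{k+3}F\|\;2^{-(1/2-\sigma)k}\|S_{k+3}F^\flat\|\leq C\veps XY.
\]
If $\sigma=1/2$, then $\|F^\flat\|\leq CY$, so that $\sum|B_k(F^\flat,F^\flat)|\leq C\veps Y^2$. For the mixed terms we have
\[
|B_k(F^\sharp,\Omega_lF^\flat)|+|B_k(\Omega_lF^\flat,F^\sharp)|\leq C\veps\,2^{-|k-l|/2}\;2^{-k/2}\|S_{k+3}F\|\;\|\Omega_lF^\flat\|.
\]
Indeed, for $|k-l|\leq n_0$ this is \eqref{eq:B1}. For $l<k-n_0$ the spectrum of $\Omega_lF^\flat$ lies in $\Gamma_k$, and \eqref{eq:B2} applies. For $l>k+n_0$ only the frequencies $|\zeta|\sim2^l$ of $h_k$ contribute, and this part of $h_k$ is $O(\veps2^{-l/2})$. By Young's inequality and \eqref{eq:hardy}, the sum over $k$ and $l$ is at most $C\veps XY$.
\end{proof}

\section{Proof of the energy estimate}\label{s:proof}

We first treat a small perturbation of a time independent operator. The general case is reduced to this one in Subsections \ref{ss:change} and \ref{ss:final}.

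\begin{prop}\label{p:model}
Let $a=\bar a(x)+h(t,x)$ satisfy ${\rm Id}\leq a\leq K_1{\rm Id}$ and $|a(t,x+y)-a(t,x)|\leq K_1|y|^\sigma$. Assume that $h$ is an $\veps$-perturbation which vanishes for $|t|\geq1$ and is Lipschitz in $t$. Put $A(t)=1-\dv(a(t)\nabla\,\cdot\,)$.

There are $\veps_0>0$ and $C$, depending only on $N,\sigma,\eta,K_1$, with the following property. If $0<\veps\leq\veps_0$, every finite energy solution of $\d_t^2u+A(t)u=0$ satisfies $\mc N_u(t)\leq C\mc N_u(s)$ for $s,t\in[-1,1]$.
\end{prop}

The Lipschitz constant of $h$ does not enter the conclusion. We prove the proposition in the next two subsections.

\subsection{Energy}

We may assume that $u$ is real and defined for all $t$. The form domain of $A(t)$ is $H^1$. By interpolation and duality,
\begin{equation}\label{eq:equiv}
\|A(t)^{\alpha/2}g\|_{L^2}\sim\|g\|_{H^\alpha},\qquad|\alpha|\leq1.
\end{equation}
Hence
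\[
E_0(t):=\|A(t)^{1/4}u(t)\|_{L^2}^2+\|A(t)^{-1/4}\d_tu(t)\|_{L^2}^2\sim\mc N_u(t)^2.
\]
This quantity is constant for $t\geq1$ and for $t\leq-1$. So $\mc N_u\leq CM$ on $\R$, where $M=\max_{[-1,1]}\mc N_u$.

Let $w=\chi(\veps^{2/3}t)u$ and $f=\d_t^2w+A(t)w$. Then $w=u$ for $|t|\leq1$, and
\begin{equation}\label{eq:w}
\mc N_w(t)+\|f(t)\|_{H^{-1/2}}\leq CM,\quad\ \|\mc N_w\|_{L^2(\R)}\leq C\veps^{-1/3}M,\quad\ \|f\|_{L^2_tH^{-1/2}}\leq C\veps^{1/3}M.
\end{equation}
We define
\[
v=\Pi w,\qquad E(t)=\Im(\d_tv(t),v(t)).
\]
Since $v\in L^2_tH^1\cap H^2_tH^{-1}$, the trace theorem \cite[Ch.~1]{LM} gives $\vec v\in\mc C(\R;\mc H^{1/2})$. By density, $E$ is absolutely continuous and $E'=\Im(\d_t^2v,v)$.

Before comparing $E$ with $E_0$, we bound the quantities \eqref{eq:XYZ} for $F=\nabla w$.

\begin{lemma}\label{l:ell}
For small $\veps$ we have $X+Y+Z\leq C\veps^{-1/3}M$.
\end{lemma}

\begin{proof}
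Put $a^j=S_{j-3}a=\bar a+S_{j-3}h$. Then $a^j\geq(1-C\veps){\rm Id}$, the $a^j$ are uniformly $\mc C^\sigma$ in $(t,x)$, and
\begin{equation}\label{eq:wj}
\d_t^2w_j+w_j-\dv(a^jF_j)=f_j+\dv R^j.
\end{equation}
Pairing with $w_j$ at a fixed time, we find
\[
\|F_j(t)\|_{L^2}^2\leq C\bigl(\|\d_t^2w_j(t)\|_{H^{-1/2}}+\|f_j(t)\|_{H^{-1/2}}\bigr)\|w_j(t)\|_{H^{1/2}}+C\|R^j(t)\|_{L^2}^2.
\]
We integrate this in $t$, or take its supremum. By Bernstein's inequalities a time derivative costs $C2^j$, and $\|R^j\|_\infty\leq C2^{j/2}\|R^j\|$. With \eqref{eq:w} and Lemma \ref{l:prod}, this yields
\begin{equation}\label{eq:XZ}
X+Z\leq C\veps^{-1/3}M+C\veps(X+Y).
\end{equation}

Next, apply $1-q(D)$ to \eqref{eq:wj}:
\[
\d_t^2w_j^\flat+w_j^\flat-\dv(a^jF_j^\flat)=f_j^\flat+\dv\bigl((R^j)^\flat-[q(D),a^j]F_j\bigr).
\]
In the commutator we may replace $q$ by $q\wt\vphi_j$. The symbols $(q\wt\vphi_j)(2^j\,\cdot)$ are bounded in $\mc C_0^\infty$, so the commutator term has norm at most $C2^{-\sigma j}\|F_j\|$, by \eqref{eq:comm}. On the spectrum of $w_j^\flat$ we have $|\xi|\geq(1+\eta)|\tau|$. Therefore the space-time pairing of the left-hand side with $w_j^\flat$ is at least
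\[
\|w_j^\flat\|^2+\bigl(1-C\veps-(1+\eta)^{-2}\bigr)\|F_j^\flat\|^2.
\]
For small $\veps$ it follows that
\[
\|F_j^\flat\|\leq C\bigl(\|f_j\|_{L^2_tH^{-1}}+\|R^j\|+2^{-\sigma j}\|F_j\|\bigr).
\]
Multiplying by $2^{(\sigma-1/2)j}\leq1$ and summing the squares, we get $Y\leq C(M+X)+C\veps(X+Y)$. Together with \eqref{eq:XZ}, this proves the lemma.
\end{proof}

\begin{lemma}\label{l:pos}
For $|t_0|\leq1$ we have $\|v(t_0)\|_{H^{1/2}}\leq CM$ and $|4E(t_0)-E_0(t_0)|\leq C\veps^{1/3}M^2$.
\end{lemma}

\begin{proof}
Let $\Lambda=A(t_0)^{1/2}$ and $e=(D_t-\Lambda)v(t_0)$. We claim that
\begin{equation}\label{eq:e}
\|e\|_{H^{-1/2}}\leq C\veps^{1/3}M.
\end{equation}
The equation for $w$ can be written
\[
(\Lambda^2-D_t^2)w=g:=f+\dv\rho+\sum_{j\geq0}\dv W^j,\qquad W^j=\bigl(S_{j-3}h-h(t_0)\bigr)F_j.
\]
Take the Fourier transform in $t$ and divide by $\Lambda+\tau$ for $\tau>0$. This gives $\Lambda^{-1/2}e=-\mc T(\Lambda^{-1}g)$, where
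\[
\mc TG=\frac1{2\pi}\int_0^\infty\exp(it_0\tau)\,\Lambda^{1/2}(\Lambda+\tau)^{-1}\widehat G(\tau)\,d\tau.
\]
Since $\int_0^\infty\lambda(\lambda+\tau)^{-2}d\tau=1$, the spectral theorem and the Cauchy-Schwarz inequality give $\|\mc TG\|_{L^2}\leq C\|G\|$. Also, $\Lambda^{-1}\dv$ is bounded on $L^2$. By \eqref{eq:w} and Lemmas \ref{l:prod} and \ref{l:ell}, the contributions of $f$, $\rho$ and $W^0$ are $O(\veps^{1/3}M)$.

For $W^j$ with $j\geq1$ we may insert $\wt\vphi_j(\tau)$ in the integral. The $m$-th derivative in $\tau$ of $\Lambda^{1/2}(\Lambda+\tau)^{-1}$ has operator norm at most $C_m\tau^{-1/2-m}$. Two integrations by parts give
\[
\|\mc T(\Lambda^{-1}\dv W^j)\|_{L^2}\leq C2^{j/2}\int\bigl(1+2^j|t-t_0|\bigr)^{-2}\|W^j(t)\|_{L^2}\,dt.
\]
By (P1), $\|W^j(t)\|_{L^2}\leq C\veps(1+2^j|t-t_0|)^{1/2}Z$. The right-hand side is thus at most $C\veps2^{-j/2}Z$. Summing over $j$ and using Lemma \ref{l:ell}, we obtain \eqref{eq:e}.

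As $w$ is real, $w=2\Re v$. As $\Lambda$ is a real operator, at time $t_0$ we have
\[
u=2\Re v,\qquad\d_tu=-2\Lambda\Im v-2\Im e.
\]
By \eqref{eq:equiv} and \eqref{eq:e}, this gives the bound for $v(t_0)$. It also gives
\[
4E(t_0)=4\Re(D_tv,v)=\|\Lambda^{1/2}u\|_{L^2}^2+\|\Lambda^{-1/2}(\d_tu+2\Im e)\|_{L^2}^2+4\Re(e,v),
\]
and the second assertion follows from \eqref{eq:e}.
\end{proof}

\subsection{Energy estimates}

Applying $\Pi$ to the equation for $w$, we get
\[
\d_t^2v+A(t)v=\Pi f+\dv\bigl([\Pi,h]F\bigr).
\]
Since $(A(t)v,v)$ is real,
\[
E'=\Im(\Pi f,v)-\Im\bigl([\Pi,h]F,\Pi F\bigr).
\]
Integrate between $s,t\in[-1,1]$. The first term gives $O(\veps^{1/3}M^2)$, by \eqref{eq:w} and Lemma \ref{l:pos}. So does the second, by Lemmas \ref{l:hankel} and \ref{l:ell}. Using Lemma \ref{l:pos} again, we find
\[
E_0(t)\leq E_0(s)+C\veps^{1/3}M^2.
\]
Taking the supremum over $t$ gives $M^2\leq C\mc N_u(s)^2+C\veps^{1/3}M^2$. For small $\veps$ the last term is absorbed, and Proposition \ref{p:model} is proved.

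\subsection{Localizing the operator}\label{ss:change}

\begin{prop}\label{p:lip}
Let $a$ be as in Theorem \ref{t:main}, and assume that it is also Lipschitz in $t$. Then the finite energy solutions of $L_0u=0$ satisfy $\mc N_u(t)\leq Ce^{C|t-s|}\mc N_u(s)$, where $C$ does not depend on the Lipschitz constant.
\end{prop}

\begin{proof}
Fix $\eta\in\,]0,1[$ with $(1+2\eta)(1+5\eta)^2\leq\kappa^2$. Given $z_0=(t_0,x_0)$, let $m=a(z_0)/(1+\eta)$ if $\sigma>0$, and $m=\lambda_0{\rm Id}$ if $\sigma=0$. For $0<\delta\leq1$ put
\[
\wt a(t,x)=m^{-1/2}\,a\bigl(t_0+\delta t,\ x_0+\delta m^{1/2}x\bigr)\,m^{-1/2}.
\]
In the new variables $\delta^2L_0=\d_t^2-\dv(\wt a\nabla\,\cdot\,)$. All the bounds below are uniform in $z_0$.

Let $\psi(t,x)=\chi(2t)\chi(|x|)$. For small $\delta$ and $k\geq1$, we have on the support of $\psi$
\begin{equation}\label{eq:loc}
\wt a\geq{\rm Id},\qquad|\Delta_k\wt a|\leq C(\delta2^{-k})^{1-\sigma},\qquad|p_*(2^{-k}D)\wt a|\leq C\delta2^{-k}.
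\end{equation}
The second bound is \eqref{eq:dyad}. If $\sigma=0$, the other two follow from \eqref{h:ell} and from the argument of Remark \ref{r:ex}(a). If $\sigma>0$, then $a$ is uniformly continuous, so ${\rm Id}\leq\wt a\leq(1+2\eta){\rm Id}$ on the support of $\psi$. By the choice of $\eta$, Definition \ref{d:cz} then applies to the symbol $p_*(\tau,m^{1/2}\xi)$ with $r=\delta2^{-k}$.

Now set
\[
g=\wt a-\wt a(0,\cdot),\qquad h=\psi g,\qquad\bar a=\chi(|x|)\,\wt a(0,x)+\bigl(1-\chi(|x|)\bigr){\rm Id}.
\]
The matrix $\bar a+h$ is a convex combination of ${\rm Id}$, $\wt a(0,x)$ and $\wt a(t,x)$. It satisfies the bounds of Proposition \ref{p:model} with $K_1$ independent of $\delta$, and it equals $\wt a$ on $Q=\{|t|\leq1/2,\ |x|\leq1\}$. Property (P1) holds with $\veps=C\delta^{1/2}$.

To check (P2), let $P$ be $\Delta_k$ or $p_*(2^{-k}D)$. It annihilates time independent functions, so
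\[
Ph=\psi P\wt a+[P,\psi]g.
\]
We use \eqref{eq:comm} for the last term. The integrand vanishes unless $z$ or $z-2^{-k}z'$ is in the support of $\psi$, and in that case $|g(z-2^{-k}z')|\leq C\delta^{1/2}(1+|z'|)^{1/2}$. Hence $|[P,\psi]g|\leq C\delta^{1/2}2^{-k}$. With \eqref{eq:loc}, this shows that $h$ is a $C\delta^{1/2}$-perturbation. We fix $\delta$ so small that Proposition \ref{p:model} applies.

By finite speed of propagation there is $\delta_1>0$ with the following property. If $L_0u=0$ and $\vec u(t_0)$ is supported in $B(x_0,\delta_1)$, then for $|t-t_0|\leq\delta_1$ the rescaled solution is supported inside $Q$. There it solves $\d_t^2u+A(t)u=u$. Proposition \ref{p:model}, Duhamel's formula and Gronwall's lemma give
\begin{equation}\label{eq:short}
\mc N_u(t)\leq C\mc N_u(t_0),\qquad|t-t_0|\leq\delta_1.
\end{equation}

For general data we use a partition of unity made of the translates of one test function along a fine lattice. For any family $(\vartheta^n)$ of lattice translates of a test function, and for $|\alpha|\leq1$,
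\[
\sum_n\|\vartheta^ng\|_{H^\alpha}^2\leq C\|g\|_{H^\alpha}^2,\qquad\Bigl\|\sum_n\vartheta^ng^n\Bigr\|_{H^\alpha}^2\leq C\sum_n\|g^n\|_{H^\alpha}^2.
\]
These bounds are immediate for $\alpha=0,1$ and follow in general by duality and interpolation. We use the first one to split the data. We use the second one, with larger cut-offs, to add up the solutions. Thus \eqref{eq:short} holds for all data, and it remains to iterate it.
\end{proof}

\subsection{Final estimates}\label{ss:final}

We now remove the Lipschitz assumption. A superscript $\nu$ will denote convolution in time with a standard nonnegative mollifier supported in $[-\nu,\nu]$. Let $L_0^\nu$ be the operator with coefficient $a^\nu$.

For small $\nu$, the $a^\nu$ satisfy the hypotheses uniformly, with $\sqrt\kappa$ in place of $\kappa$. This follows from the uniform continuity of $a$ if $\sigma>0$, and from Remark \ref{r:ex}(a) if $\sigma=0$. By Proposition \ref{p:lip}, $L_0^\nu$ satisfies \eqref{eq:duh} with $\alpha=1/2$, uniformly in $\nu$.

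Let $u$ have finite energy and let $f=L_0u\in L^1_tH^{-1/2}$. On $[\nu,T-\nu]$,
\[
L_0^\nu u^\nu=f^\nu+\dv g,\qquad g=(a\nabla u)^\nu-a^\nu\nabla u^\nu.
\]
As in the commutator estimate of Constantin, E and Titi \cite{CET}, we note that $g$ does not change if time independent functions are subtracted from $a$ and from $\nabla u$. Subtract their values at the time $t$ under consideration. Since $a$ is $\mc C^{1/2}$ in time and $\nabla u$ is continuous in $L^2$, we get, uniformly in $t$,
\[
\nu^j\|\d_t^jg(t)\|_{L^2}=o(\nu^{1/2}),\qquad j=0,1,2.
\]
Let $y(t)\in H^1$ solve $\nu^{-2}y-\dv(a^\nu\nabla y)=\dv g$. The Lax-Milgram lemma, followed by the equation itself, gives the case $j=0$ of
\[
\nu^j\bigl(\|\d_t^jy\|_{H^1}+\nu^{-2}\|\d_t^jy\|_{H^{-1}}\bigr)=o(\nu^{1/2}),\qquad j=0,1,2.
\]
The other cases follow by differentiating the equation, because $\nu^j\d_t^ja^\nu$ is bounded. By interpolation, $\mc N_y=o(\nu)$ and $\|\nu^{-2}y-\d_t^2y\|_{H^{-1/2}}=o(1)$. On the other hand,
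\[
L_0^\nu(u^\nu-y)=f^\nu+\nu^{-2}y-\d_t^2y.
\]
We apply \eqref{eq:duh} to $u^\nu-y$ on $[\nu,t]$ and let $\nu\to0$. This proves \eqref{est:main} for $L_0$.

Finally, multiplication by a function in $\mc C^\theta$ is bounded on $H^{-1/2}$, so
\begin{equation}\label{eq:lot}
\|(L-L_0)u(t)\|_{H^{-1/2}}\leq C\mc N_u(t).
\end{equation}
Gronwall's lemma completes the proof of Theorem \ref{t:main}.

\section{On the well-posedness}\label{s:wp}

\begin{proof}[Proof of Corollary \ref{c:wp}]
(i) Let $J_\nu=\chi(\nu|D_x|)$. Replace $a$ by $a^\nu$, and apply $J_\nu$ to the data and to the source. By Theorem \ref{t:main}, the corresponding solutions are bounded in $\mc H^{1/2}$. By the equation, they are equicontinuous in $\mc H^{-1/2}$. Hence a subsequence converges weakly in $\mc H^{1/2}$ at each time, and the limit is weakly continuous and satisfies \eqref{est:main}. For $1/2<\theta'<\theta$ we have $a^\nu\to a$ in $L^\infty_t\mc C^{\theta'}$, and hence as multipliers of $H^{-1/2}$. So the limit solves $(C\!P)$.

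(ii) We combine (i) with the regularization method of \cite{CDGS}. Consider first a weak solution $u$ for $L=L_0$, with data in $\mc H^1$ and $f\in L^1_tL^2_x$. Let $u_\nu$ solve the same problem for $L_0^\nu$. Now
\[
|a-a^\nu|+\nu|\d_ta^\nu|\leq C\nu\log(1/\nu).
\]
So the propagator of $L_0^\nu$ has norm at most $C\nu^{-\beta|t-s|}$ on $\mc H^1$, for some $\beta>0$ depending only on $a$. Moreover,
\[
L_0^\nu J_\nu u=J_\nu f+\dv\bigl([J_\nu,a]\nabla u+(a-a^\nu)J_\nu\nabla u\bigr).
\]
Put $\alpha=\theta-1/2$. The commutator $[J_\nu,a]$ is $O(\nu^\theta)$ on $L^2$, and its part with output frequencies $|\xi|\sim2^l\gg1/\nu$ is $O(2^{-l\theta})$. It is therefore $O(\nu^\alpha)$ from $L^2$ to $H^{1/2}$ and, by duality, from $H^{-1/2}$ to $L^2$. Thus the whole field under the divergence is $O(\nu^\alpha)$ in $L^\infty_tL^2_x$. Applying \eqref{eq:duh} in $\mc H^0$ to $J_\nu u-u_\nu$, we obtain
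\[
\|\vec u(t)-\vec u_\nu(t)\|_{\mc H^0}\leq C\nu^{\alpha-\beta t},\qquad\text{while}\qquad\|\vec u_\nu(t)\|_{\mc H^1}\leq C\nu^{-\beta t}.
\]
By interpolation, $\|\vec u_\nu(t)-\vec u_{\nu/2}(t)\|_{\mc H^{1/2}}\leq C\nu^{\alpha/2-\beta t}$. Along $\nu=2^{-n}$, therefore, $\vec u_\nu\to\vec u$ in $\mc H^{1/2}$, uniformly for $t\leq\alpha/(4\beta)$.

On this interval we conclude that $\vec u$ is continuous and, taking zero data and source, that weak solutions are unique. Continuity for general data and sources follows by density from (i). Iteration covers $[0,T]$. For the complete operator, we regard $(L-L_0)u$ as a source and use \eqref{eq:lot} and Gronwall's lemma.
\end{proof}

\section{On the optimality of the hypotheses}\label{s:opt}

This section proves Theorem \ref{t:opt}. As in \cite{CC,CDGS}, we place faster and faster oscillations on a sequence of shrinking sets. Here the oscillations depend on one space variable as well. In rescaled variables $(s,y)\in\R^2$ we write
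\[
\Box=\d_s^2-\d_y^2,\qquad P_g=\Box-\d_y\bigl(g(s,y)\,\d_y\,\cdot\,\bigr).
\]

\subsection{Approximate solutions}

For $W=\sum_\xi W_\xi(s)e^{i\xi y}$ put $[W]=\sup_s\sum_\xi(1+|\xi|^{-1})|W_\xi(s)|$. This is finite only if the frequency $\xi=0$ is absent. Interpolating between $L^2$ and $H^{-1}$, we have, for $\psi\in\mc C_0^\infty(\R^N)$ and $\lambda\geq1$,
\begin{equation}\label{eq:osc}
\|\psi(x)W(s,\lambda x_1)\|_{H^{-1/2}}\leq C_\psi\lambda^{-1/2}[W].
\end{equation}

A \emph{resonant family} consists of a real smooth function $g$, a number $\mu\in\,]0,1]$ and a smooth function $V$, all depending on $\lambda$, such that as $\lambda\to\infty$:
\begin{itemize}
\item $g\to0$ uniformly, $\lambda\mu\to\infty$ and $\bigl[e^{-\mu s}P_g(e^{\mu s}V)\bigr]=o(\mu)$;
\item $V$, $\d_sV$, $\d_yV$, $gV$, $g\d_yV$ and $\d_y(gV)$ stay bounded for $[\,\cdot\,]$;
\item $V(0,\cdot)$ tends uniformly to a nonzero finite combination of exponentials $e^{i\xi y}$.
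\end{itemize}
For $n\geq2$ let $z_n=(2^{-n},0)$ and $\chi_n(z)=\chi(8^n|z-z_n|)$. These functions have disjoint supports.

\begin{lemma}\label{l:glue}
For each $n\geq2$ take a resonant family, and set
\[
e_n(t,x)=\chi_n(t,x)\,g\bigl(\lambda(t-2^{-n}),\lambda x_1\bigr),\qquad a=1+\sum_ne_n.
\]
If each $\lambda=\lambda(n)$ is large enough, then $|a-1|\leq1/4$ and \eqref{est:main} fails for $L_0$, whatever $T,C_0,C_1$ are.
\end{lemma}

\begin{proof}
Let $u=\chi(4\cdot8^n|z-z_n|)\,e^{\mu s}V(s,\lambda x_1)$, where $s=\lambda(t-2^{-n})$. This function vanishes near $t=0$, and $\chi_n=1$ near its support. By \eqref{eq:osc}, for fixed $n$ and $\lambda\to\infty$,
\[
\|L_0u(t)\|_{H^{-1/2}}\leq C_n\lambda^{1/2}\bigl(1+o(\lambda\mu)\bigr)e^{\mu s}.
\]
The integral over $[0,2^{-n}]$ is thus $o(\lambda^{1/2})$. At $t=2^{-n}$ we have $\|u\|_{L^2}\geq c_n>0$ and $\|u\|_{H^{-1/2}}\leq C_n\lambda^{-1/2}$, hence $\|u\|_{H^{1/2}}\geq c_n'\lambda^{1/2}$. For large $\lambda$, the ratio of $\mc N_u(2^{-n})$ to the integral exceeds $n$.
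\end{proof}

The next lemma describes the interaction of two waves.

\begin{lemma}\label{l:two}
Fix real $k_1,k_2\neq0$, and let $\phi_1=k_1(s+y)$, $\phi_2=k_2(s-y)$ and $g=2b(s)\cos(\phi_1-\phi_2)$. Assume that $|b^{(j)}|\leq C\epsilon^{1+j}$ for $j\leq2$, where $\epsilon\leq1$. Let
\[
2ic_1'=k_2\,b\,c_2,\qquad2ic_2'=k_1\,b\,c_1,
\]
and define
\[
U=c_1e^{i\phi_1}+c_2e^{i\phi_2}-\frac{2k_1+k_2}{8k_2}\,b\,c_1e^{i(2\phi_1-\phi_2)}-\frac{2k_2+k_1}{8k_1}\,b\,c_2e^{i(2\phi_2-\phi_1)}.
\]
Then $P_gU$ is a combination of the waves $e^{i(\phi_1+j(\phi_1-\phi_2))}$, $-3\leq j\leq2$, whose coefficients depend only on $s$ and are $O(\epsilon^2(|c_1|+|c_2|))$.
\end{lemma}

\begin{proof}
We have $\Box(c_je^{i\phi_j})=(2ik_jc_j'+c_j'')e^{i\phi_j}$. Applied to the first two terms of $U$, the operator $\d_yg\d_y$ gives
\[
bk_1k_2\bigl(c_2e^{i\phi_1}+c_1e^{i\phi_2}\bigr)-bk_1(2k_1+k_2)c_1e^{i(2\phi_1-\phi_2)}-bk_2(2k_2+k_1)c_2e^{i(2\phi_2-\phi_1)}.
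\]
The operator $\Box$ multiplies the last two exponentials by $8k_1k_2$. So all the terms of order $\epsilon$ cancel.
\end{proof}

\subsection{A single singular direction}

We prove part (i). After a rotation, $\xi_0$ is parallel to the first axis.

\emph{Causal $\zeta_0$.} In Lemma \ref{l:two} take $k_1=1$ and $k_2=-k$, with $k>0$ irrational, so that no $y$-frequency vanishes. The frequencies of $g$ are $\pm(1+k,1-k)$. For the $n$-th family we choose $k$ so that they make an angle less than $1/n$ with the line $\R\zeta_0$. Take
\[
b=\epsilon=\bigl(\omega(1/\lambda)/\lambda\bigr)^{1/2},\qquad\mu=\epsilon\sqrt k/2,\qquad(c_1,c_2)=e^{\mu s}(\sqrt k,-i),\qquad V=e^{-\mu s}U.
\]
Then $\lambda\mu\to\infty$ and $\epsilon^2=o(\mu)$, so this is a resonant family. Note that $\epsilon=o(\omega(1/\lambda))$.

\emph{Spacelike $\zeta_0$.} The line $\R\zeta_0$ is spanned by $(-v,1)$ with $|v|<1$. Put $c_v=(1-v^2)^{-1}$. For a large integer $m$ and a small $\delta>0$, define
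\[
g_1=2\sin s\,\cos\bigl(m(y-vs)\bigr),\qquad g=\delta g_1+c_v\delta^2,\qquad\mu=c_v\delta^2/4.
\]
We look for $V=V_0+\delta V_1+\delta^2V_2$, where $V_0=e^{iy}\cos s'$ and $s'=s+\pi/4$. We have $\Box V_0=0$, and the terms of order $\delta$ in $e^{-\mu s}P_g(e^{\mu s}V)$ vanish if
\[
\Box V_1=\d_y(g_1\d_yV_0).
\]
The waves on the right have frequencies $(\tau,\xi)=\pm m(-v,1)+O(1)$, and we solve by dividing by $\xi^2-\tau^2$. Thus $\d_yV_1$ is obtained by multiplying each wave of $g_1\d_yV_0$ by $-\xi^2/(\xi^2-\tau^2)=-c_v+O(1/m)$.

The coefficient of $\delta^2$ is $\Box V_2+W$, where
\[
W=\tfrac12c_v\,\d_sV_0-\d_y\bigl(g_1\d_yV_1+c_v\d_yV_0\bigr).
\]
The mean of $g_1^2$ in $y$ is $1-\cos2s=1-\sin2s'$. Hence the part of $W$ with $y$-frequency $1$ is
\[
c_v\bigl(-\tfrac12\sin s'+\sin2s'\cos s'\bigr)e^{iy}+O(1/m)=\tfrac12c_v\sin3s'\,e^{iy}+O(1/m).
\]
The rest of $W$ has frequencies $\pm2m(-v,1)+O(1)$. Apart from the term $O(1/m)$, none of these waves is characteristic, and we cancel them by the choice of $V_2$. No $y$-frequency vanishes, since all are congruent to $1$ modulo $m$. We obtain
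\[
\bigl[e^{-\mu s}P_g(e^{\mu s}V)\bigr]\leq\bigl(C/m+C_m\delta\bigr)\mu.
\]
Choose $\delta=\bigl(\lambda^{-1/2}\omega(1/\lambda)\bigr)^{1/2}$, so that $\lambda\mu\to\infty$ and $\delta=o(\omega(1/\lambda))$. If $m\to\infty$ slowly enough with $\lambda$, we get a resonant family for which $m\delta=o(\omega(1/\lambda))$.

\emph{Regularity of $a$.} By concavity, $\omega(1/\lambda)\min(1,\lambda r)\leq\omega(r)$. In both cases, therefore, $e_n$ has modulus $2^{-n}\omega$ if $\lambda(n)$ is large.

Moreover, $e_n$ is the product of $\chi_n$ and a sum of at most five plane waves whose amplitudes tend to $0$. Their frequencies are zero or, for large $\lambda$, make an angle less than $1/n$ with $\R\zeta_0$. Increasing $\lambda(n)$, we get
\[
|\widehat{e_n}(\zeta)|\leq2^{-n}(1+|\zeta|)^{-n}
\]
whenever $\zeta$ makes an angle at least $2/n$ with this line. Hence the Fourier transform of $a-1$ decays rapidly outside every conic neighbourhood of $\R\zeta_0$. Since $a$ is smooth away from the origin, part (i) follows from Lemma \ref{l:glue}.

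\subsection{The relation between the two H\"older exponents}

We prove part (ii). Choose $\sigma'>\sigma$ and $\alpha'>\max(\alpha,\sigma')$ with $\alpha'+\sigma'<1$, and let $\delta=\lambda^{-\sigma'}$ and $\epsilon=\lambda^{-\alpha'}$. Consider
\[
B=-\d_y(\cos3y\;\d_y\,\cdot\,),\qquad A_\delta=-\d_y^2-\delta B
\]
on the subspace of $L^2(\R/2\pi\Z)$ spanned by the functions $\cos jy$ with $j$ not divisible by $3$. Both operators preserve this subspace. On it, $1$ is a simple eigenvalue of $A_0$, and $9$ is not in the spectrum.

Since $B\cos y=2\cos4y-\cos2y$, analytic perturbation theory \cite[Ch.~VII]{Kato} gives a real normalized eigenfunction $\phi=\pi^{-1/2}\cos y+O(\delta)$ of $A_\delta$, with eigenvalue
\[
\varpi^2=1-\Bigl(\frac4{15}+\frac13\Bigr)\delta^2+O(\delta^3).
\]
Consequently $(B\phi,\phi)=-d\varpi^2/d\delta=\frac65\delta+O(\delta^2)$. Solve
\[
(A_\delta-\varpi^2)\phi_1=-\tfrac12\bigl(B\phi-(B\phi,\phi)\phi\bigr),\qquad(A_\delta-9\varpi^2)\phi_3=-\tfrac12B\phi,
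\]
with $\phi_1\perp\phi$. As $\delta\to0$, these functions stay bounded in every Sobolev space. Define
\begin{gather*}
g=(\epsilon\sin2\varpi s-\delta)\cos3y,\qquad\mu=\frac{\epsilon\,(B\phi,\phi)}{4\varpi},\\
V=\phi\cos\varpi s+\epsilon\,\phi_1\sin\varpi s+\epsilon\,\phi_3\sin3\varpi s.
\end{gather*}
Then $P_g=\d_s^2+A_\delta+\epsilon\sin(2\varpi s)B$. Using $2\sin2\varpi s\cos\varpi s=\sin\varpi s+\sin3\varpi s$, we see that the terms of order $0$ and $1$ in $\epsilon$ cancel. Hence $[e^{-\mu s}P_g(e^{\mu s}V)]=O(\epsilon^2)$. Since $\mu/(\epsilon\delta)\to3/10$, $\epsilon=o(\delta)$ and $\lambda\epsilon\delta\to\infty$, this is a resonant family.

The $\mc C^\sigma$ norm of $e_n$ in $x$ is at most $C_n\delta\lambda^\sigma$, and its $\mc C^\alpha$ norm in $t$ is at most $C_n(\epsilon\lambda^\alpha+\delta)$. Both are less than $2^{-n}$ for large $\lambda(n)$.

Finally, the frequencies of $g$ satisfy $|\xi|\geq\frac32|\tau|$. Since $a\geq3/4$, the symbols $p$ of Definition \ref{d:cz} with $\kappa=5/4$ vanish on this cone. So $p(rD)e_n$ reduces to a commutator with $\chi_n$, and \eqref{eq:comm} gives
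\begin{equation}\label{eq:cz}
\|p(rD)e_n\|_{L^\infty}\leq Cr\,\|p\|_{\mc C^{N+3}}\,\|\nabla_z\chi_n\|_{L^\infty}\|g\|_{L^\infty}.
\end{equation}
For large $\lambda(n)$ these bounds are summable in $n$. Thus $a$ is causally Zygmund, and part (ii) follows from Lemma \ref{l:glue}.

\subsection{Non-uniqueness}

We prove part (iii) by bringing a wave down from infinite frequency in finite time. For $n\geq n_1$, with $n_1$ large, let
\[
t_n=\sum_{j\geq n}j^{-\gamma},\qquad\epsilon_n=n^\gamma2^{-n},\qquad\Phi_n=2^n\bigl(t+(-1)^nx_1\bigr).
\]
Fix a real $\beta\in\mc C_0^\infty(]0,1[)$ with $\int\beta=\pi/\sqrt2$, and put
\[
b^{[n]}(t)=\epsilon_n\,\beta\bigl(n^\gamma(t-t_{n+1})\bigr),\qquad a=1+2\sum_{n\geq n_1}b^{[n]}(t)\cos(\Phi_n-\Phi_{n+1}).
\]
The terms have disjoint supports, and the $n$-th one has modulus $Cn^\gamma\min(2^{-n},r)$. So $a$ has the required modulus. The frequencies of the cosines satisfy $|\xi|=3|\tau|$, and $\sum\|\d_tb^{[n]}\|_{L^\infty}<\infty$. As in \eqref{eq:cz}, it follows that $a$ is causally Zygmund.

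We define $U$ backward in time, starting with $U=2^{-n_1/2}e^{i\Phi_{n_1}}$ for $t\geq t_{n_1}$. On $[t_{n+1},t_n]$ we use Lemma \ref{l:two} with
\[
s=2^nt,\qquad y=(-2)^nx_1,\qquad k_1=1,\qquad k_2=2,\qquad\epsilon=\epsilon_n,
\]
so that $\phi_1=\Phi_n$ and $\phi_2=\Phi_{n+1}$. Suppose that $|c_1|=2^{-n/2}$ and $c_2=0$ at $t=t_n$. Then
\[
|c_1|=2^{-n/2}|\cos\vartheta|,\qquad|c_2|=2^{-(n+1)/2}|\sin\vartheta|,\qquad\vartheta(t)=\frac{2^n}{\sqrt2}\int_t^{t_n}b^{[n]}.
\]
Since $\vartheta(t_{n+1})=\pi/2$, near $t_{n+1}$ the function $U$ is a multiple of $e^{i\Phi_{n+1}}$ of modulus $2^{-(n+1)/2}$. The construction can therefore be continued, and $U$ is smooth for $t>0$.

Let $\wt u=\chi(|x|)U$. All the $y$-frequencies which occur are congruent to $1$ modulo $3$. By \eqref{eq:osc} and Lemma \ref{l:two},
\[
\|L_0\wt u(t)\|_{H^{-1/2}}\leq C(1+2^n\epsilon_n^2)\leq C,\qquad t\in[t_{n+1},t_n].
\]
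As $t\to0$, the norm $\mc N_{\wt u}(t)$ stays between two positive constants, whereas $(\wt u,\d_t\wt u)\to0$ in $\mc H^0$. Thus $\wt u$ is a weak solution with zero data and with source $L_0\wt u\in L^\infty_tH^{-1/2}$.

Corollary \ref{c:wp}(i) provides a weak solution $u'$ of the same problem with $\mc N_{u'}(t)\leq Ct$. Then $u=\wt u-u'$ is a nonzero weak solution of $L_0u=0$ with zero data. The proof of Theorem \ref{t:opt} is complete.

\begin{rem}
The same example shows that Theorem \ref{t:main} has no analogue in $\mc H^s$ for $s\in[0,1]$, $s\neq1/2$. On $[t_{n+1},t_n]$, the $\mc H^s$ norm of $(\wt u,\d_t\wt u)$ is comparable to $2^{n(s-1/2)}$, and it controls $\|L_0\wt u\|_{H^{s-1}}$. Our hypotheses are invariant under translation and reversal of time. By Gronwall's lemma, an estimate with uniform constants would keep this norm bounded above and below. These coefficients do not satisfy \eqref{eq:Z}, so this remark does not address the question on other values of $s$ raised in \cite{CDFM}.
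\end{rem}

\end{document}
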